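\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\varphi}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Dense subspaces without uncountable biorthogonal systems]{On dense subspaces without\\ uncountable biorthogonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dense subspaces, biorthogonal systems in normed spaces, WLD Banach spaces, Baire category theorem, Continuum Hypothesis}
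\subjclass[2020]{46B26 (primary), and 46B20, 03E50 (secondary)}

\begin{abstract} H\'ajek and Russo proved, under the Continuum Hypothesis, that every weakly Lindel\"of determined (WLD) Banach space of density $\omega_1$ has a dense subspace without uncountable biorthogonal systems. We give a short proof of this theorem, based on the Baire category theorem. The argument is free of coordinates and it applies to every Banach space of density $\omega_1$ whose dual has the cardinality of the continuum. The same construction also shows, in ZFC, that every non-separable WLD space has two dense subspaces that are not densely isomorphic, which is another of their results.
\end{abstract}
\maketitle

\section{Introduction}
Whether a non-separable Banach space must contain an uncountable biorthogonal system depends on the axioms of set theory. Kunen gave a counterexample under the Continuum Hypothesis (CH), see \cite[\S 7]{Negr}, while Todor\v{c}evi\'c \cite{Todorcevic} showed that there is none under Martin's Maximum. For incomplete normed spaces, counterexamples can be found much closer to the classical spaces. Indeed, the main result of H\'ajek and Russo \cite[Theorem B]{HR} asserts that, under CH, there is one among the dense subspaces of any weakly Lindel\"of determined (WLD) Banach space of density $\omega_1$, for instance of the Hilbert space $\ell_2(\omega_1)$.\smallskip

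The purpose of this note is to give a simple proof of their theorem, in the following more general form.

\begin{theoremA}[CH] Let $X$ be a Banach space with $\dens X=\omega_1$ and $|X^*|\leq\cont$. Then some dense subspace of $X$ has no uncountable biorthogonal system. In particular, this holds for every WLD Banach space of density $\omega_1$.
\end{theoremA}

The only earlier proof known to us is the original one, which develops an idea from \cite{HKR}. There, the vectors of a Markushevich basis are perturbed by power series, whose parameters are chosen, via the identity principle for analytic functions, so that a certain family of determinants does not vanish. The $\Delta$-system lemma then reduces a hypothetical biorthogonal system to one of those determinants.

Our proof, given in Section \ref{Sec: biorth}, needs none of these steps. It starts from the observation that the first $\omega$ functionals of an uncountable biorthogonal system vanish on all the remaining vectors. Hence, it suffices to find a dense subspace that meets the common kernel of each linearly independent sequence of functionals in a space of countable dimension. Under CH there are at most $\omega_1$ such kernels, and a recursion of length $\omega_1$ takes care of all of them (Lemma \ref{Lemma: main}).\smallskip

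This recursion follows the pattern of the classical construction of a Luzin set \cite[Chapter 20]{Oxtoby}. Its closest precedent is due to Russo and Somaglia \cite[Theorem 3.1 and \S 4.1]{RS}. Under the hypotheses of Theorem A, they enumerate the closed hyperplanes and a base of open sets, and use the Baire category theorem to obtain a dense \emph{set} with only countably many points in each closed hyperplane. No non-separable \emph{subspace} can have this property. What we add to their scheme is to replace hyperplanes with subspaces of infinite codimension, and to avoid each of them modulo the span of the vectors already chosen; this gives control of all linear combinations. For one fixed subspace of a Hilbert space, a dense subspace was obtained by a recursion of this kind in Farah's note \cite[Lemma 2]{Farah}.\smallskip

The lemma has a second application. Following \cite{HR}, two normed spaces are called \emph{densely isomorphic} if a dense subspace of one is isomorphic to a dense subspace of the other. In Section \ref{Sec: WLD} we obtain a short proof of the next result, \cite[Theorem 3.8]{HR}, which does not require CH.

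\begin{theoremB} In every non-separable WLD Banach space there is a pair of dense subspaces which are not densely isomorphic.
\end{theoremB}

\section{Preliminaries}
Scalars may be real or complex. Subspaces are linear and need not be closed, dimension and codimension are algebraic, and finite sets count as countable. We write $\dens X$ for the density character of $X$ and $\cont$ for the cardinality of the continuum; thus $\cont^\omega=\cont$, and CH is the statement $\cont=\omega_1$.

A \emph{biorthogonal system} in a normed space $X$ is a family $\{e_\gamma;e^*_\gamma\}_{\gamma\in\Gamma}\subseteq X\times X^*$ with $\langle e^*_\gamma,e_\delta\rangle=1$ for $\gamma=\delta$ and $\langle e^*_\gamma,e_\delta\rangle=0$ otherwise. Its vectors are linearly independent, and so are its functionals. Moreover, the vectors form a discrete subset of the metric space $X$, because $e_\gamma$ is the only one in the open set $\{x\colon|\langle e^*_\gamma,x\rangle|>1/2\}$. Hence $|\Gamma|\leq\dens X$.

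The system is an \emph{M-basis} if its vectors span a dense subspace and its functionals separate the points of $X$. As in \cite{HR}, we call a Banach space $X$ \emph{WLD} if it has an M-basis for which
$$\supp\p:=\{\gamma\in\Gamma\colon\langle\p,e_\gamma\rangle\neq0\}$$
is countable for every $\p\in X^*$; see \cite[Chapter 5]{HMVZ} for equivalent definitions. For Theorem A, all we need about these spaces is the following well-known count.

\begin{fact}\label{Fact: count} If $X$ is WLD and $\dens X=\omega_1$, then $|X^*|\leq\cont$.
\end{fact}
\begin{proof} Take an M-basis as in the definition; then $|\Gamma|\leq\omega_1$. Each $\p\in X^*$ is determined by the countable set of pairs $\{(\gamma,\langle\p,e_\gamma\rangle)\colon\gamma\in\supp\p\}$, and there are at most $(\omega_1\cdot\cont)^\omega=\cont$ such sets.
\end{proof}

\section{Uncountable biorthogonal systems}\label{Sec: biorth}
In this section we prove Theorem A. We begin with the construction, which takes place in ZFC.

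\begin{lemma}\label{Lemma: main} Let $X$ be a Banach space with $\dens X\leq\omega_1$ and let $(M_\beta)_{\beta<\omega_1}$ be closed subspaces of infinite codimension, not necessarily distinct. Then $X$ has a dense subspace $Y$ such that $Y\cap M_\beta$ has countable dimension for every $\beta<\omega_1$, and $Y\cap M_0=\{0\}$.
\end{lemma}

\begin{proof} Let $(U_\alpha)_{\alpha<\omega_1}$ be a base for the topology of $X$, consisting of non-empty open sets. We choose recursively vectors $y_\alpha\in U_\alpha$ such that, writing $Y_\alpha:=\spn\{y_\gamma\}_{\gamma<\alpha}$,
\begin{equation}\label{eq: avoid}
y_\alpha\notin M_\beta+Y_\alpha\qquad\text{for all }\beta\leq\alpha.
\end{equation}
At step $\alpha$, the set to be avoided is the union of the countably many subspaces $M_\beta+\spn\{y_\gamma\}_{\gamma\in F}$, where $\beta\leq\alpha$ and $F\subseteq\alpha$ is finite. Each of them is the sum of a closed subspace of infinite codimension and a finite-dimensional one, so it is closed and proper, hence nowhere dense. By the Baire category theorem they do not cover $U_\alpha$, and $y_\alpha$ can be chosen.

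The subspace $Y:=\spn\{y_\alpha\}_{\alpha<\omega_1}$ meets every $U_\alpha$, so it is dense. Given a non-zero $y\in Y\cap M_\beta$, isolate its term of largest index and write $y=cy_\alpha+y'$, with $c\neq0$ and $y'\in Y_\alpha$. Then $y_\alpha=c^{-1}(y-y')\in M_\beta+Y_\alpha$, and \eqref{eq: avoid} forces $\alpha<\beta$. Thus $Y\cap M_\beta\subseteq Y_\beta$. This proves both assertions, as $Y_\beta$ has countable dimension and $Y_0=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem A] Consider the closed subspaces $M=\bigcap_{n<\omega}\ker\p_n$, where $(\p_n)_{n<\omega}$ is a linearly independent sequence in $X^*$. Each has infinite codimension, since the $\p_n$ induce linearly independent functionals on $X/M$. There are at most $|X^*|^\omega\leq\cont=\omega_1$ of them, so we may list them as $(M_\beta)_{\beta<\omega_1}$. Let $Y$ be the dense subspace given by Lemma \ref{Lemma: main}.

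Suppose that $\{u_\alpha;g_\alpha\}_{\alpha<\omega_1}$ is a biorthogonal system in $Y$, and extend each $g_\alpha$ to $X$ by continuity. The sequence $(g_n)_{n<\omega}$ is linearly independent, so $\bigcap_{n<\omega}\ker g_n=M_\beta$ for some $\beta$. But then $Y\cap M_\beta$ contains the uncountably many linearly independent vectors $u_\alpha$, $\omega\leq\alpha<\omega_1$, a contradiction.

The assertion about WLD spaces follows from Fact \ref{Fact: count}.
\end{proof}

We close the section with two comments on the scope of the argument.

\begin{remark} Theorem A also covers spaces that are not WLD, such as $C([0,\omega_1])$, whose dual is $\ell_1([0,\omega_1])$. On the other hand, the hypothesis on $X^*$ cannot be omitted. By \cite[Theorem 2.4]{HR}, every dense subspace of $\ell_1(\omega_1)$ contains an isomorphic copy of the span of the unit vector basis, and hence an uncountable biorthogonal system.
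\end{remark}

\begin{remark} Every closed subspace $F$ of the normed space $Y$ constructed above has either finite codimension or countable dimension. Indeed, if $Y/F$ is infinite-dimensional, then some linearly independent sequence in $Y^*=X^*$ vanishes on $F$, whence $F\subseteq Y\cap M_\beta$ for some $\beta$. In the theory of quadratic forms, the analogous smallness of the orthogonal complements of infinite-dimensional subspaces is the defining property of \emph{Gross spaces}, see \cite{GO,SS}.
\end{remark}

\section{Densely isomorphic subspaces}\label{Sec: WLD}
We now turn to Theorem B, for which Lemma \ref{Lemma: main} is needed with one subspace only. The plan is that of \cite[\S 3]{HR}, see also \cite[Proposition 3]{Farah}: the span of an M-basis is compared with a subspace that comes from a space of density $\omega_1$, where its points are separated by a sequence of functionals. Working with a quotient, we can do without projectional resolutions of the identity.

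\begin{proof}[Proof of Theorem B] Let $X$ be a non-separable WLD space and let $\{e_\gamma;e^*_\gamma\}_{\gamma<\Gamma}$ be an M-basis as in the definition, indexed by a cardinal $\Gamma\geq\omega_1$. The first dense subspace is $Z:=\spn\{e_\gamma\}_{\gamma<\Gamma}$.

To define the second, let $Q\colon X\to E$ be the quotient map with kernel $\bigcap_{\gamma<\omega_1}\ker e^*_\gamma$. For $\gamma<\omega_1$, write $e^*_\gamma=f_\gamma\circ Q$ with $f_\gamma\in E^*$. The system $\{Qe_\gamma;f_\gamma\}_{\gamma<\omega_1}$ is biorthogonal, and its vectors span a dense subspace of $E$, because $Qe_\gamma=0$ for $\gamma\geq\omega_1$. Hence $\dens E=\omega_1$. Lemma \ref{Lemma: main}, with every $M_\beta$ equal to $M:=\bigcap_{n<\omega}\ker f_n$, gives a dense subspace $W$ of $E$ with $W\cap M=\{0\}$. As $Q$ is an open map, $Y:=Q^{-1}(W)$ is dense in $X$.

Suppose that $T$ is an isomorphism from a dense subspace $Y_0$ of $Y$ onto a subspace of $Z$. By the Hahn--Banach theorem, there are $\psi_n\in X^*$ such that
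$$\langle\psi_n,Ty\rangle=\langle f_n,Qy\rangle\qquad(y\in Y_0,\ n<\omega).$$
The set $N:=\bigcup_{n<\omega}\supp\psi_n$ is countable. Let $R\colon Z\to\spn\{e_\gamma\}_{\gamma\in N}$ be the linear map that deletes the coordinates outside $N$. If $y\in Y_0$ and $RTy=0$, then every $\psi_n$ vanishes at $Ty$, so $Qy\in W\cap M=\{0\}$. Therefore $Q(Y_0)$ is a linear image of $RT(Y_0)$, and it has countable dimension. This is impossible, since $Q(Y_0)$ is dense in the non-separable space $E$.
\end{proof}

\end{document}
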